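\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pe}{P_{\mathrm{e}}}
\newcommand{\uf}{\underline{f}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A Reflection Proof of the Gaussian Converse Bounds\\ under Maximal and Average Power Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an elementary proof of Vazquez-Vilar's lower bounds on the error probability of block codes for the Gaussian channel under maximal and average power constraints. Each decoding region is rearranged by one reflection, and the bounds follow by averaging over the messages. The argument evaluates no integral or derivative, and it does not use the form of the optimal test. It holds for every auxiliary variance and for every radially non-increasing noise density. Separately, we determine exactly when the two bounds coincide.
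\end{abstract}

\section{Introduction}

We study the smallest error probability with which one of $M$ equally likely messages can be sent in $n$ uses of an additive white Gaussian noise (AWGN) channel. The answer depends on how power is limited. One may prescribe the energy of each codeword (equal power), cap it (maximal power), or cap only its mean over the codebook (average power).

For equal power, Shannon~\cite{Shannon59} obtained a lower bound by replacing the decoding regions with cones. He passed to the other two constraints by adding a coordinate and by expurgating codewords, and both steps lose something at finite blocklength. A second approach, used by Shannon, Gallager and Berlekamp~\cite{SGB67}, regards a decoding region as a test between the channel output and an auxiliary distribution. Its general form is the meta-converse of Polyanskiy, Poor and Verd\'u~\cite[Th.~27]{PPV10}. With a Gaussian auxiliary distribution, it bounds the error probability of an equal power code by that of a test between two Gaussian distributions~\cite[Th.~41]{PPV10}.

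The main result of Vazquez-Vilar~\cite[Ths.~3 and~4]{VV21} is that this bound holds unchanged under a maximal power constraint, and that its convex envelope is a bound under an average power constraint.\footnote{Statements of \cite{VV21} are quoted and numbered as in its arXiv version.} His proof, the only one we know of, starts from the meta-converse and splits the test over a continuum of spherical shells, building on~\cite{Pol13}. It then shows that the error of the Gaussian test does not increase with the codeword energy. For this step, the Neyman--Pearson test is expressed through Marcum $Q$-functions, their derivatives are found from a series of Bessel functions, and the threshold of the test is differentiated implicitly~\cite[Lem.~3 and App.~A]{VV21}. A related monotonicity property, for $f$-divergences between two translates of one spherical density, is proved in~\cite{NO22}, also by differentiation.

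The contributions of this paper are the following.
\begin{enumerate}
\item We prove both theorems directly from the definitions, and without their hypothesis that the auxiliary variance is at least the noise variance. The only tool is two-point symmetrization, also called polarization. This operation is classical~\cite{Wolontis52,BT76,BS00}; our contribution is to apply it to the decoding regions. The one property that we need is proved in Lemma~\ref{lem:reflect}.
\item As a supplement, we give a necessary and sufficient condition for the two bounds to coincide. It corrects the description in~\cite[Lem.~4]{VV21}. The proofs of the two theorems do not depend on it.
\end{enumerate}

Section~\ref{sec:model} fixes the notation. Sections~\ref{sec:max} and~\ref{sec:avg} treat the maximal and the average power constraint, and Section~\ref{sec:disc} discusses the scope of the argument. The Appendix concerns only the supplement.

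\section{System Model and Preliminaries}\label{sec:model}

For an input $\x\in\RR^n$, the channel output has distribution $W_{\x}$. We compare it with an auxiliary distribution $Q$. Their densities are
\begin{align}
w(\y|\x)=\frac{e^{-\|\y-\x\|^2/(2\sigma^2)}}{(2\pi\sigma^2)^{n/2}},\qquad
q(\y)=\frac{e^{-\|\y\|^2/(2\theta^2)}}{(2\pi\theta^2)^{n/2}},
\end{align}
where $\sigma,\theta>0$. All sets and functions below are measurable.

\subsection{Power constrained codebooks}

A code consists of codewords $\cc_1,\ldots,\cc_M\in\RR^n$ and a partition of $\RR^n$ into decoding regions $D_1,\ldots,D_M$, for instance those of a maximum likelihood decoder. Its error probability is
\begin{align}
\Pe\triangleq\frac1M\sum_{i=1}^M\bigl(1-W_{\cc_i}(D_i)\bigr).
\end{align}
We write $\epsilon_{\mathrm m}^\star(n,M,\Upsilon)$ for the infimum of $\Pe$ over codes with $\|\cc_i\|^2\le n\Upsilon$ for all $i$, and $\epsilon_{\mathrm a}^\star(n,M,\Upsilon)$ for the infimum over codes with $\frac1M\sum_i\|\cc_i\|^2\le n\Upsilon$.

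\subsection{Hypothesis testing}

A test is a function $T:\RR^n\to[0,1]$. For $\gamma\ge0$ and $\beta\in[0,1]$, let $\x_\gamma\triangleq(\sqrt\gamma,\ldots,\sqrt\gamma)$ and
\begin{align}\label{eq:f}
f(\beta,\gamma)\triangleq\inf\Bigl\{1-\Ex_{W_{\x_\gamma}}[T]\;:\;\Ex_Q[T]\le\beta\Bigr\}.
\end{align}
This is the function $\alpha_\beta\bigl(\varphi^n_{\sqrt\gamma,\sigma},\varphi^n_{0,\theta}\bigr)$ of~\cite{VV21}.

\section{Lower Bound for Maximal Power Constraints}\label{sec:max}

The following result is \cite[Th.~3]{VV21}, where it is stated for $\theta\ge\sigma$.

\begin{theorem}[Converse, maximal power constraint]\label{thm:max}
For all $\sigma,\theta>0$, $n,M\ge1$ and $\Upsilon\ge0$,
\begin{align}
\epsilon_{\mathrm m}^\star(n,M,\Upsilon)\ge f\bigl(\tfrac1M,\Upsilon\bigr).
\end{align}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:max}}

We move every codeword to the point $\x_\Upsilon$. The next lemma shows that its decoding region can follow at no cost.

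\begin{lemma}\label{lem:reflect}
Let $\|\cc\|\le\|\x\|$. For every $D\subseteq\RR^n$ there is a set $D'\subseteq\RR^n$ such that
\begin{align}\label{eq:reflect}
W_{\x}(D')\ge W_{\cc}(D)\qquad\text{and}\qquad Q(D')\le Q(D).
\end{align}
\end{lemma}

\begin{IEEEproof}
If $\cc=\x$, take $D'=D$. Otherwise, let $H$ be the open half-space of points closer to $\x$ than to $\cc$. Let $\y\mapsto\bar\y$ be the reflection in its boundary, which exchanges $\cc$ and $\x$. For $\y\in H$, every point outside $H$ is at least as close to $\bar\y$ as to $\y$. The point $\cc$ is outside $H$, and so is the origin, because $\|\cc\|\le\|\x\|$. Hence, for $\y\in H$,
\begin{align}\label{eq:pairs}
w(\y|\x)=w(\bar\y|\cc)\;\ge\;w(\y|\cc)=w(\bar\y|\x),\qquad q(\y)\le q(\bar\y).
\end{align}

Let $\bar D$ be the mirror image of $D$, and set
\begin{align}
D'\triangleq(D\cap\bar D)\cup\bigl((D\cup\bar D)\cap H\bigr).
\end{align}
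Since the reflection preserves volume, each probability in \eqref{eq:reflect} is the integral over $\y\in H$ of the contribution of the pair $\{\y,\bar\y\}$. We compare these contributions using \eqref{eq:pairs}.
\begin{itemize}
\item If $D$ contains both points or neither, then so does $D'$. The pair contributes equally to the two sides of each inequality.
\item If $D$ contains exactly one of the points, then $D'$ contains only $\y$. The pair contributes $\max\{w(\y|\cc),w(\bar\y|\cc)\}$ to $W_{\x}(D')$ and $\min\{q(\y),q(\bar\y)\}$ to $Q(D')$.
\end{itemize}
Thus both inequalities hold pair by pair.
\end{IEEEproof}

Consider now a code with $\|\cc_i\|^2\le n\Upsilon=\|\x_\Upsilon\|^2$ for all $i$. Lemma~\ref{lem:reflect}, with $\cc=\cc_i$, $\x=\x_\Upsilon$ and $D=D_i$, gives sets $D_i'$. The test $T=\frac1M\sum_i\mathbf 1_{D_i'}$ satisfies
\begin{align}
\Ex_Q[T]\le\frac1M\sum_{i=1}^M Q(D_i)=\frac1M,\qquad
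\Ex_{W_{\x_\Upsilon}}[T]\ge\frac1M\sum_{i=1}^M W_{\cc_i}(D_i)=1-\Pe.
\end{align}
By the definition \eqref{eq:f}, $f(\frac1M,\Upsilon)\le\Pe$. This proves Theorem~\ref{thm:max}.

\section{Lower Bound for Average Power Constraints}\label{sec:avg}

Let $\uf$ be the lower convex envelope of $f$, that is, the supremum of all affine functions lying below $f$ on $[0,1]\times[0,\infty)$. It equals the biconjugate $f^{**}$, it is convex, and $\uf\le f$. The following result is \cite[Th.~4]{VV21}, again stated there for $\theta\ge\sigma$.

\begin{theorem}[Converse, average power constraint]\label{thm:avg}
For all $\sigma,\theta>0$, $n,M\ge1$ and $\Upsilon\ge0$,
\begin{align}
\epsilon_{\mathrm a}^\star(n,M,\Upsilon)\ge\uf\bigl(\tfrac1M,\Upsilon\bigr).
\end{align}
\end{theorem}

\begin{IEEEproof}
Given a code that meets the average power constraint, choose numbers $\gamma_i\ge\|\cc_i\|^2/n$ with mean $\Upsilon$. The numbers $\beta_i=Q(D_i)$ have mean $\frac1M$. Apply Lemma~\ref{lem:reflect} with $\cc=\cc_i$, $\x=\x_{\gamma_i}$ and $D=D_i$. Using the test $\mathbf 1_{D_i'}$ in \eqref{eq:f}, we get $f(\beta_i,\gamma_i)\le1-W_{\cc_i}(D_i)$. Therefore, by convexity of $\uf$,
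\begin{align}
\Pe\ge\frac1M\sum_{i=1}^M f(\beta_i,\gamma_i)\ge\frac1M\sum_{i=1}^M\uf(\beta_i,\gamma_i)\ge\uf\bigl(\tfrac1M,\Upsilon\bigr).
\end{align}
\end{IEEEproof}

\subsection{When the two bounds coincide}

Both theorems are now proved. For numerical work it is also useful to know where $\uf=f$, since the envelope then need not be computed. Let $\theta>\sigma$, and for $\lambda>0$ define
\begin{align}\label{eq:g}
g_\lambda(\gamma)\triangleq\min_{b\in[0,1]}\bigl\{f(b,\gamma)+\lambda b\bigr\}
=\int\min\bigl\{w(\y|\x_\gamma),\lambda q(\y)\bigr\}\dd\y .
\end{align}
The equality holds because $1-\Ex_{W_{\x_\gamma}}[T]+\lambda\Ex_Q[T]$ is minimized by the indicator of $B\triangleq\{\y:w(\y|\x_\gamma)>\lambda q(\y)\}$. Given $\beta\in(0,1)$ and $\gamma>0$, choose $\lambda$ so that $Q(B)=\beta$, and set
\begin{align}
\xi(\beta,\gamma)\triangleq g_\lambda(\gamma)-\gamma g_\lambda'(\gamma)-g_\lambda(0).
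\end{align}
This quantity is due to Vazquez-Vilar: it is the sum $\xi_1+\xi_2+\xi_3$ in~\cite[Lem.~4]{VV21}. An explicit formula is given in \eqref{eq:xi}.

\begin{proposition}\label{prop:contact}
Let $\theta>\sigma$, $\gamma>0$ and $0<\beta<1$.
\begin{enumerate}
\item $\uf(\beta,\gamma)=f(\beta,\gamma)$ if and only if $\xi(\beta,\gamma)\le0$.
\item For fixed $\gamma$, we have $\xi(\beta,\gamma)>0$ whenever $\beta$ is close enough to $1$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

Together with Theorem~\ref{thm:avg}, this gives the following.

\begin{corollary}\label{cor:avg}
Let $\theta>\sigma$, $M\ge2$ and $\Upsilon>0$. If $\xi(\frac1M,\Upsilon)\le0$, then $\epsilon_{\mathrm a}^\star(n,M,\Upsilon)\ge f(\frac1M,\Upsilon)$.
\end{corollary}

\begin{remark}
In \cite[Lem.~4]{VV21} it is asserted that $\uf=f$ on a whole interval $\beta_0\le\beta\le1$, where $\beta_0$ is a zero of $\xi$. Proposition~\ref{prop:contact} shows that this fails near $\beta=1$. The assertion is used in \cite[Cor.~2]{VV21} to deduce $\epsilon_{\mathrm a}^\star\ge f(\frac1M,\Upsilon)$ for all $M\le1/\beta_0$. Corollary~\ref{cor:avg} covers every $M\geq2$ for which the identity $\uf=f$ behind that deduction is true. For $M\le1/\beta_0$ with $\xi(\frac1M,\Upsilon)>0$, we neither prove nor disprove \cite[Cor.~2]{VV21}.
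\end{remark}

\section{Discussion}\label{sec:disc}

We derived both converse bounds from a single rearrangement. Lemma~\ref{lem:reflect} takes the place of two steps in~\cite{VV21}: the reduction by spherical symmetry, which is the case $\|\cc\|=\|\x\|$, and the monotonicity in the energy, which is the case $\|\cc\|<\|\x\|$. Working with the $M$ decoding regions themselves replaces the meta-converse and its decomposition over shells by a finite average.

The densities enter the proofs of Theorems~\ref{thm:max} and~\ref{thm:avg} only through \eqref{eq:pairs}. Both theorems therefore hold, with the same proofs, whenever $w(\y|\x)$ is a non-increasing function of $\|\y-\x\|$ and $q(\y)$ is a non-increasing function of $\|\y\|$. Neither density has to be a product. For example, either may be any scale mixture of isotropic Gaussian densities, such as a multivariate Student density.

\appendices
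\section{Proof of Proposition~\ref{prop:contact}}

As in \cite[App.~B]{VV21}, we ask whether the tangent plane of $f$ lies below $f$. It is stated there without a full proof that this need only be checked at zero energy. We prove it by showing that $g_\lambda$ is first concave and then convex. A similar role of zero energy appears, for large $n$, in~\cite{YCDP15}.

\subsection{Derivative of $g_\lambda$}

Fix $\lambda$. Put $\nu=n/2$, $\rho=\theta^2/\sigma^2>1$, $\delta=\theta^2-\sigma^2$ and
\begin{align}
u=\frac{n\gamma\sigma^2}{2\delta^2},\qquad a=\frac{\rho}{\rho-1}\log\frac{\rho^\nu}{\lambda},\qquad v=a+\rho u .
\end{align}
We write $g(u)$ for $g_\lambda(\gamma)$. Completing the square shows that $B$ is the ball with center $(\theta^2/\delta)\x_\gamma$ and squared radius $2\sigma^2v$. If $v\le0$, it is empty and $g(u)=1$. If $v>0$, the Poisson series for the noncentral $\chi^2$ distribution gives $W_{\x_\gamma}(B)=K(u,v)$ and $Q(B)=K(\rho u,v/\rho)$, where
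\begin{align}\label{eq:K}
K(u,v)=\sum_{j\ge0}\frac{e^{-u}u^j}{j!}\int_0^v\frac{s^{\nu+j-1}e^{-s}}{\Gamma(\nu+j)}\dd s .
\end{align}
Let $F(z)=\sum_{j\ge0}z^j/\bigl(j!\,\Gamma(\nu+j+1)\bigr)$. The partial derivatives of $K$ are
\begin{align}
K_1(u,v)=-e^{-u-v}v^\nu F(uv),\qquad K_2(u,v)=e^{-u-v}v^{\nu-1}\sum_{j\ge0}\frac{(uv)^j}{j!\,\Gamma(\nu+j)} .
\end{align}
Since $\lambda=\rho^\nu e^{(\rho-1)(u-v/\rho)}$, we have $\lambda K_1(\rho u,v/\rho)=K_1(u,v)$ and $\lambda K_2(\rho u,v/\rho)=\rho K_2(u,v)$. Differentiating $g(u)=1-K(u,v)+\lambda K(\rho u,v/\rho)$ thus yields
\begin{align}\label{eq:h}
g'(u)=-(\rho-1)h(u),\qquad h(u)\triangleq e^{-u-v}v^\nu F(uv).
\end{align}
We set $h(u)=0$ when $v\le0$. Then $h$ is continuous, $g'=-(\rho-1)h$ on all of $[0,\infty)$, and
\begin{align}\label{eq:xi}
\xi(\beta,\gamma)=(\rho-1)\int_0^u\bigl(h(u)-h(s)\bigr)\dd s .
\end{align}

\subsection{Shape of $h$}

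\begin{lemma}\label{lem:unimodal}
There is $u^\star\in[0,\infty]$ such that $h$ is non-decreasing before $u^\star$ and non-increasing after it. Moreover, $h$ is not constant on any interval where it is positive.
\end{lemma}

\begin{IEEEproof}
We use the Riccati equation for $F'/F$, a standard device for ratios of Bessel functions. On the interval $J=\{u\ge0:v>0\}$, define
\begin{align}
z=uv,\qquad m=z'=v+\rho u,\qquad R=\frac{F'(z)}{F(z)}>0,\qquad k=1+\rho-\frac{\nu\rho}{v}.
\end{align}
Then $\ell\triangleq(\log h)'=mR-k$. The series for $F$ satisfies $zF''+(\nu+1)F'=F$, so
\begin{align}
z\ell'=2\rho zR+m^2\bigl(1-(\nu+1)R-zR^2\bigr)-\nu\rho^2u/v .
\end{align}
At a zero of $\ell$ we may substitute $R=k/m$, which gives
\begin{align}
z\ell'&=\bigl[m^2-k(\nu m+zk)\bigr]-\Bigl[k\,\frac{v^2+\rho^2u^2}{m}+\frac{\nu\rho^2u}{v}\Bigr]\notag\\
&=\bigl[(a-\nu)(a-\nu\rho)-(\rho-1)^2z\bigr]-\Bigl[(1+\rho)\frac{m^2+a^2}{2m}-\frac{\nu\rho a}{m}\Bigr].\label{eq:Psi}
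\end{align}
Here we used $m^2=a^2+4\rho z$ and $k(\nu m+zk)=(1+\rho)^2z+\nu(1+\rho)a-\nu^2\rho$. For every $u\in J$, let $\Psi(u)$ denote the last line of \eqref{eq:Psi}. Its derivative is
\begin{align}\label{eq:dPsi}
\Psi'=-(\rho-1)^2m-\frac{2\rho^2}{m^2}\bigl((1+\rho+k)z+\nu v\bigr),
\end{align}
which is negative wherever $k>0$. Now $k$ is increasing, and $\ell\le0$ implies $k\ge mR>0$. Hence $\Psi$ is strictly decreasing to the right of any point where $\ell\le0$. In particular $\ell$ cannot vanish on an interval, since $\Psi$ would vanish there too.

Suppose that $\ell(r)<0$. We claim that $\Psi(r)<0$. If $\ell$ has a zero before $r$, then $\Psi=z\ell'\le0$ at the last such zero, and $\Psi$ decreases strictly from there. If it has none, then $a>0$, because otherwise $v\to0$ and $\ell\to+\infty$ at the left end of $J$. In this case $\ell(0)<0$, and since $R=1/(\nu+1)$ at $u=0$,
\begin{align}
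\Psi(r)\le\Psi(0)=a^2-(\nu+1)(1+\rho)a+\nu(\nu+1)\rho=(\nu+1)\,a\,\ell(0)<0 .
\end{align}
This proves the claim, so $\Psi<0$ on $[r,\infty)$. A first zero of $\ell$ after $r$ would have $\Psi=z\ell'\ge0$, so there is none. Thus $\ell$ stays negative once it is negative, and the lemma follows.
\end{IEEEproof}

\subsection{Tangent condition}

Fix $(\beta,\gamma)$, with the corresponding $\lambda$, $u>0$ and $v>0$, and let $L$ be the tangent line to $g_\lambda$ at $\gamma$. By \eqref{eq:g}, the function $f(b,\tilde\gamma)+\lambda b-g_\lambda(\tilde\gamma)$ is non-negative and vanishes at $(\beta,\gamma)$. In particular $f(\beta,\gamma)=1-K(u,v)$, where $v$ solves $K(\rho u,v/\rho)=\beta$. As $K_2>0$, the implicit function theorem shows that $f$ is differentiable at $(\beta,\gamma)$. Its tangent plane there is therefore $L(\tilde\gamma)-\lambda b$.

If this plane lies below $f$, then $\uf(\beta,\gamma)=f(\beta,\gamma)$. Conversely, if this equality holds, a supporting plane of $\uf$ at the interior point $(\beta,\gamma)$ lies below $f$ and touches it, so it is the tangent plane. By \eqref{eq:g}, we conclude that
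\begin{align}
\uf(\beta,\gamma)=f(\beta,\gamma)\quad\Longleftrightarrow\quad L\le g_\lambda\ \text{ on }[0,\infty).
\end{align}

Since $\xi=L(0)-g_\lambda(0)$, the condition $\xi\le0$ is necessary. Assume now that $\xi\le0$. Then $u>u^\star$, because otherwise Lemma~\ref{lem:unimodal} would make \eqref{eq:xi} positive. By \eqref{eq:h}, $g$ is convex on $[u^\star,\infty)$, so the tangent lies below $g$ on that interval. On $[0,u^\star]$, the function $g$ is concave and the tangent lies below it at both endpoints, hence throughout. This proves part~1.

For part~2, fix $u$ and let $\beta\to1$, so that $v\to\infty$. For $0\le s<u$,
\begin{align}
\frac{h(s)}{h(u)}\le e^{(1+\rho)u}\,\frac{F(sv)}{F(uv)} .
\end{align}
The last ratio is at most $1$. It tends to $0$, because for every $N$ the numerator is at most $(s/u)^NF(uv)$ plus a polynomial in $v$, and $F$ grows faster than any polynomial. By dominated convergence in \eqref{eq:xi}, $\xi/h(u)\to(\rho-1)u>0$. This completes the proof.

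\end{document}
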